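# Heat equation on the Heisenberg group: the minimal time of observation from a tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Heisenberg heat equation on $(-1,1)\times\mathbb T\times\mathbb T$, with Dirichlet conditions, observed from a tube $(a,b)\times\omega_y\times\mathbb T$. Let $\ell=\max\{1+a,1-b\}$. If $\omega_y$ is thick at a scale small compared with $\ell$, we prove that observability holds if and only if $T\ge\ell^2/2$, the critical time included. For every tube with rectangular section, we determine the minimal time up to absolute constants. When the section has small diameter $r$, this time is of order $\sqrt{\log(1/r)}$. The proofs use the exponentially small shifts of the Landau levels caused by the boundary.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=(-1,1)\times\mathbb T\times\mathbb T$. We study the system
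$$
\begin{cases}
\big(\partial_t-\partial_x^2-(x\partial_z+\partial_y)^2\big)g=0&\text{in }(0,\infty)\times\Omega,\\
g(t,\pm1,y,z)=0,\\
g(0,\cdot)=g^0\in L^2(\Omega),
\end{cases}\tag{1}
$$
observed from a tube $\omega=(a,b)\times\omega_y\times\mathbb T$. Here $-1<a<b<1$, and $\omega_y\subset\mathbb T$ has positive measure. Throughout,
$$\ell:=\max\{1+a,\,1-b\}.$$

### 1.1 Observability and null controllability

**Definition 1 (Observability).** We call (1) *observable in time $T$* if $\|g(T)\|_{L^2(\Omega)}\le C\|g\|_{L^2((0,T)\times\omega)}$, with $C$ independent of $g^0$. The infimum of these times is denoted by $T_{\min}$.

For open $\omega_y$, Beauchard and Cannarsa [1, Theorem 1] proved that $\ell^2/8\le T_{\min}<\infty$. They left the evaluation of $T_{\min}$ as an open problem.

**Definition 2 (Thickness).** The set $\omega_y$ is *$(\theta,\rho)$-thick* if its periodic lift to $\mathbb R$ meets every interval of length $\rho$ in a set of measure at least $\theta\rho$.

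**Theorem 1.** *For every $\theta\in(0,1]$ there is $C_\theta>0$ with the following property. If $\omega_y$ is $(\theta,\rho)$-thick, then*

- *system (1) is observable in every time $T\ge\frac12\max\{\ell,C_\theta\rho\}^2$,*
- *system (1) is not observable in any time $T<\frac12\ell^2$.*

*In particular, if $\rho\le\ell/C_\theta$, then (1) is observable in time $T$ if and only if*
$$T\ge\tfrac12\max\{(1+a)^2,(1-b)^2\}.$$

The last assertion applies to every $\omega_y$ with $|\mathbb T\setminus\omega_y|\le c\ell$, where $c>0$ is absolute. It also applies to some sets of arbitrarily small measure, such as unions of many equally spaced arcs. The scale $\ell$ is optimal up to a constant: if $\omega_y$ misses an arc of length $8\ell$, then $T_{\min}>\ell^2/2$ by Proposition 7(ii).

Our second result requires no smallness assumption.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, if $\omega_y$ is an arc of length $2\pi-2d$ and $r=\max\{b-a,|\omega_y|\}$, then*
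$$c\Big(\ell^2+d^2+\sqrt{\log^+(1/r)}\Big)\le T_{\min}\le C\Big(\ell^2+d^2+\sqrt{\log^+(1/r)}\Big).$$

We also obtain $T_{\min}\le C\sqrt{\log(4/(b-a))}$ for every nonempty open $\omega_y$, however small (Proposition 6). By duality, all these statements hold for null controllability with $L^2$ controls supported in $\omega$.

### 1.2 Motivations and bibliographical comments

#### 1.2.1 Minimal times

The closest result is due to Beauchard, Dardé and Ervedoza [2], who found the minimal time for the Heisenberg equation observed from one whole lateral boundary. The value $\ell^2/2$ for slices ($\omega_y=\mathbb T$) is the interior counterpart of their theorem. We claim no novelty for that value, nor for the resulting lower bound. A slice observes each Fourier mode in $(y,z)$ separately, whereas a tube couples them. To our knowledge, $T_{\min}$ was not known for any tube other than a slice, and the critical time was undecided even for slices.

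For Grushin-type equations, exact times are given in [2, 3, 6] and, on almost-Riemannian surfaces, in [5]. In the setting of [3], observability fails at the critical time, in contrast with Theorem 1.

#### 1.2.2 The role of the boundary

At frequency $p$ in $z$, system (1) is a heat equation with constant magnetic field $p$. On the plane, the spectrum consists of the Landau levels $(2j+1)p$. See [11] for spectral inequalities in that setting.

The Dirichlet condition shifts these levels by roughly $e^{-(p-|n|)^2/p}$, where $n\in(-p,p)$ is the frequency in $y$. Such tunnelling estimates are classical, see for instance [4]. We use them by applying to the solution a filter in time that vanishes at the Landau levels. Its iterates act like a discrete heat flow, which damps every frequency $n$ far from $\pm p$.

For Theorem 1 we run the Lebeau–Robbiano iteration [9] on this flow, with a spectral inequality of Kovrijkine [8]. For Theorem 2 we combine the flow with Lagrange interpolation. The filters are Blaschke products, as in the moment method [7].

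### 1.3 Structure of this article

Section 2 constructs the filter, and Section 3 reduces the problem to low energies. Sections 4 and 5 contain the upper bounds. Section 6 gives the lower bounds and completes both proofs. Section 7 lists open questions. The one-dimensional spectral estimates are proved in the appendix.

Unless stated otherwise, $p$ is large. Terms $o(p)$ and $O(\cdot)$ may depend on $\omega$ and on other fixed parameters. They are uniform with respect to the modes and the solution.

## 2. Fourier decomposition and dissipation

### 2.1 Fourier decomposition

Set $D=(-1,1)\times\mathbb T$ and $\omega_0=(a,b)\times\omega_y$. Write $\|\cdot\|$ for the norm of $L^2(D;\mathbb C)$. The $p$-th Fourier coefficient in $z$ evolves under the Dirichlet operator
$$H=H_p=-\partial_x^2+(px-i\partial_y)^2 .$$
Conjugation exchanges $p$ and $-p$. Hence (1) is observable in time $T$ if and only if
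$$\|e^{-TH}u\|\le C\|e^{-tH}u\|_{L^2((0,T)\times\omega_0)}\tag{2}$$
for all integers $p\ge0$ and all $u$, with $C$ independent of both.

Let $\lambda_{n,0}<\lambda_{n,1}<\cdots$ be the Dirichlet eigenvalues of $-\partial_x^2+(px+n)^2$ on $(-1,1)$, with real normalized eigenfunctions $\phi_{n,j}$. The *modes* $e_{n,j}=(2\pi)^{-1/2}\phi_{n,j}(x)e^{iny}$ form an orthonormal basis. By density, it suffices to prove (2) for finite sums
$$u=\sum_nu_n,\qquad u_n=\sum_jc_{n,j}e_{n,j}.$$
We put
$$\xi_n=-n/p,\qquad s_n=(1-|\xi_n|)_+,\qquad\mu_{n,j}=\lambda_{n,j}-(2j+1)p .$$

**Proposition 1.** *There is an absolute constant $\alpha_0\ge1$ such that the following hold.*

*(i) For all $n,j$, we have $\lambda_{n,j+1}-\lambda_{n,j}\ge2p$ and $\mu_{n,j}\ge p\,e^{-(1+\sqrt p\,s_n)^2}$.*

*(ii) If $\alpha:=\sqrt p\,s_n\ge\alpha_0$ and $j\le\alpha^2/8$, then $\mu_{n,j}\le p\,e^{-\alpha^2/4}$. For fixed $\delta>0$, we have $\mu_{n,j}=e^{-ps_n^2+o(p)}$ when $s_n\ge\delta$ and $j\le p^{3/4}$.*

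*(iii) If $\lambda_{n,j}\le p^2$ and $I\subset(-1,1)$ is an interval, then*
$$\|\phi_{n,j}\|_{L^2(I)}=\exp\Big(-\frac p2\operatorname{dist}(\xi_n,I)^2+O\big(\sqrt{\lambda_{n,j}}\big)\Big).$$
*The implied constant depends only on a lower bound for $|I|$.*

The proof is in Appendix A.

### 2.2 Filters in time

For measurable $X\subset D$, define
$$\mathcal O_X(u)=\|e^{-tH}u\|_{L^2((0,\infty)\times X)},\qquad\mathcal O=\mathcal O_{\omega_0},\qquad\mathcal S=\mathcal O_{(a,b)\times\mathbb T}.$$
Thus $\mathcal O$ is the observation from the tube and $\mathcal S$ the observation from the slice. Since $H\ge p$, we have $\mathcal O_X(u)\le\|u\|/\sqrt{2p}$.

**Lemma 1.** *Let $F(\lambda)$ be a finite product of factors $e^{-\tau\lambda}$ and $\frac{\lambda-\nu}{\lambda+\nu}$, with $\tau,\nu>0$. Then $\mathcal O_X(F(H)u)\le\mathcal O_X(u)$.*

**Proof of Lemma 1:** The first type of factor is a shift in time. For the second, let $w(t)=e^{-tH}(H+\nu)^{-1}u$. The solutions with data $u$ and $F(H)u$ are $-w'+\nu w$ and $-w'-\nu w$. Therefore
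$$\mathcal O_X(u)^2-\mathcal O_X(F(H)u)^2=2\nu\|w(0)\|_{L^2(X)}^2\ge0.\qquad\square$$

**Lemma 2.** *There is an absolute constant $C_1$ such that, for every interval $I\subset(-1,1)$,*
$$\frac{|c_{n,j}|\,\|\phi_{n,j}\|_{L^2(I)}}{\sqrt{2\lambda_{n,j}}}=\mathcal O_{I\times\mathbb T}(c_{n,j}e_{n,j})\le p^{C_1\lambda_{n,j}/p}\,\mathcal O_{I\times\mathbb T}(u_n).$$

**Proof of Lemma 2:** Write $\lambda_i=\lambda_{n,i}$ and $\nu=\lambda_j/p$. Apply Lemma 1 with a product vanishing at the other eigenvalues present in $u_n$. This gives the inequality with the constant
$$\prod_{i\ne j}\frac{\lambda_i+\lambda_j}{|\lambda_i-\lambda_j|}.$$
By Proposition 1(i), a factor with $\lambda_i\le2\lambda_j$ is at most $2\nu/|i-j|$. Since $(2\nu)^N/N!\le e^{2\nu}$, these factors contribute at most $e^{4\nu}$. Each remaining factor is at most $e^{4\lambda_j/\lambda_i}$. Finally, $\lambda_i\ge\max\{(2i+1)p,(i+1)^2\}$ gives $\sum_i\lambda_i^{-1}\le C(\log p)/p$. $\square$

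### 2.3 Dissipation away from the frequencies $\pm p$

Define
$$B(\lambda)=(e\,p^{C_1})^{-\lambda/p}\prod_{i=0}^p\frac{\lambda-(2i+1)p}{\lambda+(2i+1)p},\qquad W=B(H).$$
By Lemma 1, $\mathcal O(W^ku)\le\mathcal O(u)$ for every $k\ge0$.

**Proposition 2.** *(i) If $\big||n|-p\big|\ge\alpha_0\sqrt p$, then*
$$\mathcal S(Wu_n)\le e^{-(|n|-p)^2/(4p)}\,\mathcal S(u_n).$$
*(ii) If $j\le p$ and $\mu_{n,j}\le p$, then, with $C$ absolute,*
$$p^{-C\lambda_{n,j}/p}\mu_{n,j}\le|B(\lambda_{n,j})|\le\mu_{n,j}.$$

**Proof of Proposition 2:** (i) Let $\alpha=\big||n|-p\big|/\sqrt p$. By Lemma 2, it suffices to show that
$$\sum_j|B(\lambda_{n,j})|\,p^{C_1\lambda_{n,j}/p}\le e^{-\alpha^2/4}.$$
The $j$-th term is at most $e^{-\lambda_{n,j}/p}$. For $j\le p$, the factor $i=j$ in $B$ improves this bound by a factor $\mu_{n,j}/p$. If $|n|<p$, Proposition 1(ii) therefore bounds the sum by
$$e^{-\alpha^2/4}\sum_{j\ge0}e^{-2j-1}+\sum_{j>\alpha^2/8}e^{-2j-1}\le e^{-\alpha^2/4}.$$
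If $|n|>p$, then $\lambda_{n,j}/p\ge\alpha^2+2j$, and the same bound follows.

(ii) Write $\lambda=\lambda_{n,j}$. The factor $i=j$ lies between $\mu_{n,j}/(2\lambda)$ and $\mu_{n,j}$. For $i\ne j$ we have $|\lambda-(2i+1)p|\ge p|i-j|$. So the modulus of the $i$-th factor lies between $\exp\big(-\frac{2\lambda}{p|i-j|}\big)$ and $1$. Multiplying these bounds proves (ii). $\square$

## 3. Reduction to low energies

### 3.1 Spectral inequality

Suppose that $\omega_y$ is $(\theta,\rho)$-thick. Every set of positive measure has this property with $\rho=2\pi$ and some $\theta$.

We use the following case of Kovrijkine's theorem [8, Theorem 2]. Let $E\subset\mathbb R$ be $(\theta,\rho)$-thick, and let $f\in L^2(\mathbb R)$ have Fourier transform supported in two intervals of length $N$. Then
$$\|f\|_{L^2(\mathbb R)}\le e^{K_\theta(1+\rho N)}\|f\|_{L^2(E)},$$
where $K_\theta$ depends only on $\theta$, and not on the position of the intervals.

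Put $\kappa=K_\theta\rho$. Apply the theorem to the product of a trigonometric polynomial $f$ with $\frac{\sin(y/2)}{y/2}$. The square of this multiplier has $2\pi$-periodization equal to $1$. We obtain
$$\|f\|_{L^2(\mathbb T)}\le Ce^{\kappa N}\|f\|_{L^2(\omega_y)}\tag{3}$$
whenever the spectrum of $f$ lies in two intervals of length $N$.

Let $\Sigma\subset\mathbb Z$ lie in two such intervals, and let $I\subset(a,b)$. Integrating (3) in $(t,x)$ and using the triangle inequality gives
$$\mathcal O_{I\times\mathbb T}(u)\le C_2e^{\kappa N}\Big(\mathcal O(u)+\mathcal O_{I\times\mathbb T}\Big(\sum_{n\notin\Sigma}u_n\Big)\Big),\tag{4}$$
where $C_2=C_2(\theta,\rho)$.

### 3.2 A rough observability estimate

**Lemma 3.** *There is $C=C(\omega)$ such that, for all $p\ge0$ and $0<\epsilon\le1$,*
$$\|e^{-\epsilon H}u\|\le e^{C(p+1/\epsilon)}\|e^{-tH}u\|_{L^2((0,\epsilon)\times\omega_0)}.$$

**Proof of Lemma 3:** We use the telescoping argument of [10]. By [1, Proposition 6], the Dirichlet solutions of $\partial_tf-\partial_x^2f+(px+n)^2f=0$ satisfy
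$$\|f(\tau)\|_{L^2(-1,1)}\le e^{C(1+p+1/\tau)}\|f\|_{L^2((0,\tau)\times(a,b))},$$
with $C$ independent of $n,p,\tau$.

Let $g(t)=e^{-tH}u$ and $Y=\|g\|_{L^2((0,\epsilon)\times\omega_0)}$, and let $N\ge\max\{2p,1\}$. Apply the last estimate and (3) to the frequencies $|n|\le N$, on the time interval $(t-\tau,t)$. The other frequencies decay at rate at least $N^2/4$. Hence, for some $c\ge1$ and all $0<2\tau\le t\le\epsilon$,
$$\|g(t)\|\le e^{c(N+1/\tau)}\big(Y+e^{-N^2\tau/4}\|g(t-2\tau)\|\big).$$
Take $t_i=2^{-i}\epsilon$, $\tau_i=t_i/4$ and $N_i=2^i(2p+160c/\epsilon)$. Then $1/\tau_i\le N_i$ and $N_i^2\tau_i/4\ge10cN_i$. Thus
$$e^{-4cN_i}\|g(t_i)\|\le e^{-2cN_i}Y+e^{-4cN_{i+1}}\|g(t_{i+1})\|.$$
Summing over $i\ge0$ proves the lemma. $\square$

### 3.3 A criterion for observability

Let $E_p$ be the span of the modes with $\lambda_{n,j}\le p^{7/4}$. These modes satisfy $j\le p^{3/4}$ and $|n|\le p+p^{7/8}$, so $\dim E_p\le p^2$. Proposition 1(iii) and Lemma 2 give
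$$\mathcal O_{I\times\mathbb T}(u_n)=\|u_n\|\exp\Big(-\frac p2\operatorname{dist}(\xi_n,I)^2+o(p)\Big),\qquad u\in E_p,\tag{5}$$
uniformly over intervals $I$ whose length is bounded below.

**Proposition 3.** *Let $T>0$. Suppose that, for all large $p$, every $u\in E_p$ with $\mathcal O(u)\le1$ satisfies*
$$|c_{n,j}|\le p^{-1}\exp\big((T-2p^{-2/3})\lambda_{n,j}\big)\quad\text{for all }n,j.\tag{6}$$
*Then (1) is observable in time $T$.*

**Proof of Proposition 3:** Let $\epsilon=p^{-2/3}$, and let $u$ be any finite sum of modes with $\mathcal O(u)\le1$. Write $e^{-2\epsilon H}u=v+w$ with $v\in E_p$ and $w\perp E_p$. Lemma 3 gives $\|w\|\le e^{Cp-p^{13/12}}\le1$, hence $\mathcal O(v)\le2$. By (6), $\|e^{-(T-2\epsilon)H}v\|\le2$, and so $\|e^{-TH}u\|\le3$. By homogeneity,
$$\|e^{-TH}u\|^2\le9\,\mathcal O(u)^2\le9\|e^{-tH}u\|^2_{L^2((0,T)\times\omega_0)}+\frac9{2p}\|e^{-TH}u\|^2 .$$
This yields (2) for large $p$. Lemma 3 covers the finitely many other values. $\square$

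## 4. Observability at the critical time

We now prove the positive part of Theorem 1.

**Proposition 4.** *There is an absolute constant $\eta\in(0,1/2]$ such that (1) is observable in time $T=R^2/2$, where $R=\max\{\ell,10\kappa/\eta^2\}$.*

**Proof of Proposition 4:** The value of $\eta$ is chosen in Step 3. Put $\beta=\eta R$, so that
$$\kappa R\le\beta^2/10,\qquad\kappa\le\beta/20.$$
Let $u\in E_p$ satisfy $\mathcal O(u)\le1$. We verify (6). Since $R\ge\ell$ and $\lambda_{n,j}\ge p^2\operatorname{dist}(\xi_n,[-1,1])^2$, every mode satisfies
$$\operatorname{dist}(\xi_n,[a,b])\le(R-s_n)_++\sqrt{\lambda_{n,j}}/p.\tag{7}$$

*Step 1: modes with $\lambda_{n,j}\ge2p$ or $s_n\ge\beta$.* Define $M\ge R$ by $e^{pM^2}=\max\{e^{pR^2},\|u\|\}$. Given $n$, let $x_n$ be the point of $[a,b]$ closest to $\xi_n$, and set
$$I=(a,b)\cap(x_n-R,x_n+R),\qquad\Sigma=\{m:\operatorname{dist}(\xi_m,I)\le\sqrt2M\}.$$
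Then $|I|\ge\min\{R,b-a\}$, and $\Sigma$ lies in an interval of length $5Mp$. By (5), $\mathcal O_{I\times\mathbb T}(u_m)\le e^{o(p)}$ for $m\notin\Sigma$. Hence (4), (5) and (7) give
$$\|u_n\|\le\exp\Big(\frac p2(R-s_n)_+^2+5\kappa Mp+o(p)\Big).$$
As $5\kappa M\le M^2/8$, we get $\|u\|\le e^{5pM^2/8+o(p)}$. This forces $M=R$ for large $p$. Therefore
$$\|u\|\le e^{pR^2},\qquad\|u_n\|\le\exp\Big(\frac p2\big[(R-s_n)_+^2+\beta^2\big]+o(p)\Big).$$
If $\lambda_{n,j}\ge2p$, the last exponent is at most $\frac58T\lambda_{n,j}+o(p)$. If $s_n\ge\beta$, it is at most $\big((1-\eta)^2+\eta^2\big)T\lambda_{n,j}+o(p)$. In both cases (6) holds.

*Step 2: iteration along the powers of $W$.* Let $A_k=\mathcal S(W^ku)$ and $s_*=\frac12\sqrt{(\log p)/p}$. We claim that
$$A_k\le e^{\beta^2p/k}\quad\text{for }k\in\{1,2,4,8,\dots\},\quad k\le\beta/s_*.\tag{8}$$
For $N\ge\alpha_0\sqrt p$, apply (4) to $W^{k+l}u$ with $\Sigma=\{n:||n|-p|\le N\}$. Proposition 2(i) and orthogonality in $y$ give
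$$A_{k+l}\le C_2e^{2\kappa N}\big(1+e^{-lN^2/(4p)}A_k\big).$$
First take $k=0$, $l=1$ and $N=2Rp$. Since $A_0\le e^{pR^2}$, we get
$$A_1\le2C_2e^{4\kappa Rp}\le e^{\beta^2p}.$$
Next, assume (8) for $k$, and take $l=k$ and $N=2\beta p/k$. This is allowed because $N\ge2ps_*=\sqrt{p\log p}$. We obtain
$$A_{2k}\le2C_2e^{4\kappa\beta p/k}\le2C_2e^{\beta^2p/(5k)}\le e^{\beta^2p/(2k)}.$$
The last inequality holds for large $p$, uniformly in $k\le\beta/s_*$. This proves (8).

*Step 3: the remaining modes.* Let $\lambda=\lambda_{n,j}<2p$ and $s=s_n<\beta$. Then $j=0$ and $\mu=\mu_{n,0}<p$. Put $\bar s=\max\{s,s_*\}\le\beta$, and choose $k\in\{1,2,4,\dots\}$ with
$$\frac\beta{2\bar s}<k\le\frac\beta{\bar s}.$$
Since $\log p\le4p\bar s^2$, Propositions 1(i) and 2(ii) give $|B(\lambda)|\ge e^{-C_3p\bar s^2}$, with $C_3$ absolute. We set $\eta=1/(4C_3+8)$.

Lemma 2, applied to $W^ku$, yields
$$|c_{n,0}|\,|B(\lambda)|^k\,\|\phi_{n,0}\|_{L^2(a,b)}\le2\sqrt p\;p^{2C_1}A_k.$$
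Using Proposition 1(iii), (7) and (8), we find
$$
\begin{aligned}
\log|c_{n,0}|&\le\frac p2(R-s)^2+(C_3+2)\beta p\bar s+O(\sqrt p)\\
&\le Tp-\frac12Rps+\frac14Rp\bar s+O(\sqrt p).
\end{aligned}
$$
The logarithm of the right-hand side of (6) is $Tp+T\mu+O(p^{1/3})$. So it remains to check that
$$-\frac12Rps+\frac14Rp\bar s+O(\sqrt p)\le T\mu .$$

- If $s\ge s_*$, the left-hand side is at most $-\frac R8\sqrt{p\log p}+O(\sqrt p)$, which is negative.
- If $s<s_*$, it is $O(\sqrt{p\log p})$, whereas $\mu\ge p^{3/4-o(1)}$ by Proposition 1(i).

Thus (6) holds for all modes, and Proposition 3 applies. $\square$

## 5. Observability from thin tubes

By Proposition 3, an estimate $\|u\|\le e^{T_0p+o(p)}\mathcal O(u)$ on $E_p$ implies $T_{\min}\le T_0$. We prove two such estimates, one for each side of the section.

### 5.1 A bound in terms of the width in $y$

**Proposition 5.** *Suppose that $\omega_y$ contains an arc of length $2r\le1$, and let $L=\log(18/r)$. Then*
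$$\|u\|\le\exp\big((16\sqrt L+3)p+o(p)\big)\,\mathcal O(u),\qquad u\in E_p .$$

**Proof of Proposition 5:** We may assume $(0,2r)\subset\omega_y$ and $\mathcal O(u)\le1$. Set $m=L^{-1/2}\in[r,1]$ and $\Gamma=11/m$. Fix $\delta\in(0,m/8]$ with $2\kappa\delta\le1$. Let
$$A=\max_{s_n\ge\delta}\ \mathcal S(u_n)\,e^{-p\Gamma(2s_n-s_n^2)}.$$
Suppose the maximum is attained at $n_0$, and write $\sigma=s_{n_0}$.

*Step 1: concentration near $\pm n_0$.* Let $k=\lfloor\Gamma/\sigma-\Gamma\rfloor$, so that $0\le k\le\Gamma/\delta$. Put $v=W^ku$ and $\Psi(s)=2\Gamma s-(\Gamma+k)s^2$. By Propositions 1(ii) and 2(ii), together with (5),
$$\mathcal S(v_n)=\mathcal S(u_n)e^{-kps_n^2+o(p)}\le Ae^{p\Psi(s_n)+o(p)}\qquad(s_n\ge\delta),$$
with equality at $n_0$. Our choice of $k$ ensures that $\Psi(\sigma)\ge0$ and $0\le\Psi'(\sigma)\le2$. Writing $\tau_n=|s_n-\sigma|$, we deduce that
$$A\le e^{o(p)}\mathcal S(v_{n_0}),\qquad\mathcal S(v_n)\le e^{p(2\tau_n-\Gamma\tau_n^2)+o(p)}\mathcal S(v_{n_0})\quad(s_n\ge\delta).\tag{9}$$

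*Step 2: an interpolation polynomial.* Let $\Sigma$ be the symmetric set of integers $\nu$ such that
$$\big||\nu|-|n_0|\big|\le mp\qquad\text{or}\qquad\big||\nu|-p\big|\le\delta p.$$
List $\Sigma\setminus\{n_0\}$ as $\nu_1,\dots,\nu_N$, by increasing distance from $n_0$. Then $N\le5mp$ and $|\nu_l-n_0|\ge l/2$. With $h=r/(5mp)$, define
$$P(\zeta)=\prod_{l=1}^N\frac{\zeta-e^{i\nu_lh}}{e^{in_0h}-e^{i\nu_lh}}=\sum_{l=0}^NP_l\zeta^l .$$
All frequencies involved have modulus at most $2p$, and $4ph\le1$. So $|e^{inh}-e^{i\nu h}|$ lies between $\frac2\pi h|n-\nu|$ and $h|n-\nu|$. It follows that
$$\sum_l|P_l|\le\frac{(2\pi/h)^N}{N!}\le\Big(\frac{2\pi e}r\Big)^{5mp}\le e^{5mLp}.\tag{10}$$

Now let $n\notin\Sigma$ be a frequency occurring in $E_p$. Then $s_n\ge\delta$, and $J:=\big||n|-|n_0|\big|=p\tau_n>mp$. Choose $n'=\pm n$ with $|n'-n_0|=J$. Since $\Sigma$ is symmetric and $|n-n_0|\ge J$, we have $\prod_l|n-\nu_l|\le\prod_l|n'-\nu_l|$. Hence
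$$|P(e^{inh})|\le\Big(\frac\pi2\Big)^N\prod_{l=1}^N\Big(1+\frac{2J}l\Big)\le\pi^N4^J\le e^{8p\tau_n}.\tag{11}$$

*Step 3: absorption.* We have
$$v_{n_0}+\sum_{n\notin\Sigma}P(e^{inh})v_n=\sum_lP_l\,v(x,y+lh).$$
Translations in $y$ commute with $H$, and those used here map $(0,r)$ into $\omega_y$. Apply $\mathcal O_{(a,b)\times(0,r)}$ and recall that $\mathcal O(v)\le1$. By (9), (10) and (11),
$$\mathcal S(v_{n_0})\le\sqrt{2\pi/r}\;e^{5mLp}+\mathcal S(v_{n_0})\sum_{n\notin\Sigma}e^{p(10\tau_n-\Gamma\tau_n^2)+o(p)}.$$
The sum runs over $O(p)$ frequencies. For each of them $10\tau_n-\Gamma\tau_n^2\le-m$, because $\tau_n>m$. The last term is therefore absorbed, and $A\le e^{5mLp+o(p)}$.

Since $\Gamma+5mL=16\sqrt L$, we get $\mathcal S(u_n)\le e^{16\sqrt Lp+o(p)}$ whenever $s_n\ge\delta$. Inequality (4), applied to the set $\{n:||n|-p|\le\delta p\}$, then gives $\mathcal S(u)\le e^{(16\sqrt L+1)p+o(p)}$. Finally, (5) gives $\|u\|\le e^{2p+o(p)}\mathcal S(u)$. $\square$

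### 5.2 A bound in terms of the width in $x$

**Proposition 6.** *There is an absolute constant $C$ such that, if $\omega_y$ has nonempty interior and $p$ is large,*
$$\|u\|\le\exp\Big(Cp\sqrt{\log\tfrac4{b-a}}\Big)\,\mathcal O(u),\qquad u\in E_p .$$

**Proof of Proposition 6:** Write $(a,b)=(x_0-\varrho,x_0+\varrho)$, and assume $(-\sigma,\sigma)\subset\omega_y$ with $\sigma\le1$. In this proof $C$ is absolute. Factors that depend on $\varrho,\sigma$ and grow at most polynomially in $p$ are bounded by $e^p$.

*Step 1: Cauchy data on $\{y=0\}$.* Let $\|u\|=1$, $\epsilon=p^{-3/4}$ and $g=e^{-tH}u$. Gronwall's lemma, applied to the equation for $\phi_{n,j}$, shows that the entire function $g$ satisfies
$$|g(t,x,y)|\le e^{Cp}\qquad\text{for complex }|t|\le5\epsilon,\ |x|\le5,\ |y|\le5.\tag{12}$$
If $f$ is holomorphic and bounded by $M$ on the polydisc of radius $4$ in $\mathbb C^3$, then on the polydisc of radius $3$
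$$|f|\le CM^{1-\gamma}\|f\|^\gamma_{L^2((-1,1)^3)},$$
with $\gamma\in(0,1)$ absolute. Indeed, the bound $|\nabla f|\le CM$ gives such an estimate on the real cube, and the two-constants theorem extends it one variable at a time.

Rescaling this inequality to the box $(0,2\epsilon)\times(a,b)\times(-\sigma,\sigma)$ gives
$$|g|\le e^{Cp}\mathcal O(u)^\gamma\qquad\text{for }|t|\le2\epsilon,\ |x-x_0|\le3\varrho,\ |y|\le3\sigma .$$
Let $D_\pm=\partial_x\pm(px-i\partial_y)$, $V_k=(H/p^2)^ku$ and $Z_k=p^{-1}D_+V_k$. For real $|y|\le\varrho$, put
$$\mathcal N(y)=\sup_{k\ge0}\ \sup_{x\in\mathbb C,\ |x-x_0|\le2\varrho-|y|}\big(|V_k(x,y)|+|Z_k(x,y)|\big).$$
For $k\le p$, we estimate $V_k=(-p^{-2}\partial_t)^kg|_{t=0}$ and $Z_k$ by Cauchy's inequalities, noting that $k!\,(p^2\epsilon)^{-k}\le1$. For $k>p$, we apply (12) with the datum $V_k\in E_p$, whose norm is at most $p^{-p/4}$. This shows that $\mathcal N$ is bounded and that
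$$\mathcal N(0)\le e^{Cp}\big(\mathcal O(u)^\gamma+p^{-p/4}\big).$$

*Step 2: propagation in $y$.* Since $D_-D_+=p-H$, we have
$$D_+V_k=pZ_k,\qquad D_-Z_k=V_k-pV_{k+1}.$$
Moreover, $\partial_y\pm i\partial_x=\pm iD_\pm-ipx$. Integrate these equations along the lines $y'\mapsto(x\pm i(y'-y),y')$, for $y'$ between $0$ and $y$. These lines stay in the region that defines $\mathcal N$. We obtain
$$\mathcal N(y)\le2\mathcal N(0)+Cp\Big|\int_0^y\mathcal N\Big|,$$
and so $\mathcal N(y)\le e^{Cp}\mathcal N(0)$. With $Q=(a,b)\times(-\varrho/2,\varrho/2)$, homogeneity gives
$$\sup_Q|u|\le e^{Cp}\big(\mathcal O(u)^\gamma\|u\|^{1-\gamma}+p^{-p/4}\|u\|\big),\qquad u\in E_p.$$

*Step 3: conclusion.* Apply this inequality to $e^{-tH}u$, whose norm is at most $e^{-pt}\|u\|$, and integrate in $t$. This bounds $\mathcal O_Q(u)$ by the same right-hand side. Proposition 5, applied to the section $Q$, gives
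$$\|u\|\le\exp\Big(Cp\sqrt{\log\tfrac4{b-a}}\Big)\mathcal O_Q(u).$$
Combine the two estimates and absorb the term containing $p^{-p/4}$. Then divide by $\|u\|^{1-\gamma}$ and raise to the power $1/\gamma$. $\square$

## 6. Lower bounds and proofs of the theorems

### 6.1 No observability in small time

**Proposition 7.** *(i) For every tube, $T_{\min}\ge\ell^2/2$.*

*(ii) If $\omega_y$ misses an arc of length $2d>0$, then $T_{\min}\ge\dfrac{d^2}{2(1+d^2)}$.*

*(iii) If $b-a\le r<1$ and $\omega_y$ lies in an arc of length $r$, then $T_{\min}\ge\frac14\sqrt{\log(1/r)}-C$, with $C$ absolute.*

**Proof of Proposition 7:** Suppose that (2) holds in time $T$.

*Step 1: proof of (i).* Fix $\xi\in(-1,1)$, and take $u=e_{n,0}$ with $\xi_n\to\xi$. Then $\lambda_{n,0}=p+o(1)$. By Proposition 1(iii), inequality (2) forces $T\ge\frac12\operatorname{dist}(\xi,[a,b])^2$. Now let $\xi\to\pm1$.

*Step 2: proof of (ii).* Assume the arc is $(-d,d)$, and put $T_d=d^2/(2+2d^2)$. By Poisson summation,
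$$
\begin{aligned}
v(x,y)&:=\sum_{n\in\mathbb Z}\exp\Big(-\frac{d^2n^2+(px+n)^2}{2p}+iny\Big)\\
&=\sqrt{\frac{2\pi p}{1+d^2}}\sum_{y'\in y+2\pi\mathbb Z}\exp\Big(-p\,\frac{d^2x^2+y'^2+2ixy'}{2(1+d^2)}\Big).
\end{aligned}
$$
The first expression shows that $v$ solves the differential equation $Hv=pv$. The second shows that $|v|+|\partial_xv|\le e^{-pT_d+o(p)}$, both on $\omega_0$ and where $1-1/p\le|x|\le1$.

Let $u=\chi(x)v$, where $\chi(\pm1)=0$, $\chi=1$ on $|x|\le1-1/p$, and $\|\chi\|_{C^2}\le Cp^2$. Then $u$ lies in the domain of $H$, and $\|(H-p)u\|\le e^{-pT_d+o(p)}$. The term $n=0$ gives $\|u\|\ge e^{-o(p)}$. Since $H\ge p$,
$$\|e^{-tH}u-e^{-pt}u\|\le te^{-pt}\|(H-p)u\|.$$
So the left-hand side of (2) is at least $e^{-pT-o(p)}$, and the right-hand side is at most $e^{-pT_d+o(p)}$. Hence $T\ge T_d$.

*Step 3: proof of (iii).* We may assume that $|x-x_0|\le r$ and $|y|\le r$ on $\omega_0$, with $x_0\in(a,b)$. Put
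$$L=\log(1/r),\qquad K=\lceil\sqrt L\rceil,\qquad N=\lfloor p/(4K)\rfloor.$$
We use the modes $e_{n,0}$ with $|n|\le p/2$, and drop the index $0$. For these modes $\mu_n\le e^{-p/4+o(p)}$. There are at least $p-1>2NK$ of them. So some $u=\sum c_ne_n$ with $\|u\|=1$ satisfies
$$\sum_nc_n\,\phi_n^{(l)}(x_0)\,\xi_n^q\,\mu_n^k=0\qquad(l=0,1;\ \ 0\le q<N;\ \ 0\le k<K).\tag{13}$$
For $(\xi,\mu)\in\mathbb C^2$, let $\psi_0,\psi_1$ solve
$$\psi''=\big(p^2(x-\xi)^2-p-\mu\big)\psi$$
with Cauchy data $(1,0)$ and $(0,1)$ at $x_0$. Fix $(t,x,y)\in(0,T)\times\omega_0$, and set $F_l(\xi,\mu)=e^{-t\mu-ip\xi y}\psi_l(x)$. Then
$$(e^{-tH}u)(x,y)=\frac{e^{-pt}}{\sqrt{2\pi}}\sum_{l=0,1}\sum_nc_n\phi_n^{(l)}(x_0)F_l(\xi_n,\mu_n).$$
The functions $F_l$ are entire. For $|\xi|\le1/r$ and $|\mu|\le1$, the potential has modulus at most $(3p/r)^2$. Since $|x-x_0|\le r$ and $|y|\le r$, Gronwall's lemma gives $|F_l|\le e^{T+Cp}$ there, with $C$ absolute. The Taylor coefficient of $\xi^q\mu^k$ is therefore at most $e^{T+Cp}r^q$ in modulus.

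By (13), only the terms with $q\ge N$ or $k\ge K$ contribute. As $|\phi_n^{(l)}(x_0)|\le Cp^2$, we obtain on $(0,T)\times\omega_0$
$$|e^{-tH}u|\le e^{Cp+o(p)}\big(r^N+e^{-Kp/4}\big)\le\exp\Big(Cp-\frac p4(\sqrt L-1)+o(p)\Big).$$
On the other hand, $\|e^{-TH}u\|\ge e^{-(p+1)T}$. Letting $p\to\infty$ in (2) proves (iii). $\square$

### 6.2 Proof of Theorem 1

Combine Propositions 4 and 7(i), with $C_\theta=10K_\theta/\eta^2$. Observability in one time implies observability in all later times. $\square$

### 6.3 Proof of Theorem 2

*Upper bound.* If $0<d\le\pi/2$, then $\omega_y$ is $(1/2,4d)$-thick, and Theorem 1 gives $T_{\min}\le C(\ell^2+d^2)$. If $d=0$, it gives $T_{\min}=\ell^2/2$.

If $d>\pi/2$, use Proposition 5 when $r=|\omega_y|$ and Proposition 6 when $r=b-a$. In both cases $T_{\min}\le C\big(1+\sqrt{\log^+(1/r)}\big)$. This suffices because $d^2>1$.

*Lower bound.* Since $d<\pi$, Proposition 7(i) and (ii) give $T_{\min}\ge c(\ell^2+d^2)$. If $r<1$, then $d>2$, so $T_{\min}$ is bounded below by an absolute positive constant. Together with Proposition 7(iii), this yields $T_{\min}\ge c\sqrt{\log(1/r)}$. $\square$

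## 7. Conclusion and open problems

When $\omega_y$ is thick at a scale small compared with $\ell$, the set of observability times is exactly $[\ell^2/2,\infty)$. For all other rectangular tubes, we have determined $T_{\min}$ only up to absolute constants, and its exact value remains open.

Two particular cases seem natural. The first is to find the largest gap $2d$ for which $T_{\min}=\ell^2/2$; our results place it between $c\ell$ and $8\ell$. The second is to decide whether $T_{\min}/\sqrt{\log(1/r)}$ converges as the section shrinks to a point.

## Appendix A. Proof of Proposition 1

Let $\alpha=\sqrt p\,s_n$. In the variable $X=\sqrt p\,(x-\xi_n)$, the operator becomes $p\mathcal L$, where $\mathcal L=-\partial_X^2+X^2$ acts on an interval $J$. Up to a reflection, $(-\alpha,\alpha)\subset J\subset(-\infty,\alpha)$. Let $h_i$ be the normalized Hermite functions, so that $\mathcal Lh_i=(2i+1)h_i$.

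*Step 1: proof of (i).* An eigenfunction $\phi$ of index $j+1$, with eigenvalue $\nu$, has $j+3$ zeros in $\overline J$. The function $\psi=e^{-X^2/2}(e^{X^2/2}\phi)'$ is not identically zero and solves $\mathcal L\psi=(\nu-2)\psi$. By Rolle's theorem it has at least $j+2$ zeros in $J$. It is therefore a Dirichlet eigenfunction of index $j$ on a subinterval. Domain monotonicity gives $\nu-2\ge\lambda_{n,j}/p$, which is the gap estimate. In particular $\mu_{n,j}\ge\mu_{n,0}$.

Now extend the normalized ground state $\phi$ by zero. Expanding it in Hermite functions gives
$$\frac{\mu_{n,0}}p\ge2\big(1-\langle\phi,h_0\rangle^2\big)\ge2\int_\alpha^{\alpha+1}h_0^2\ge e^{-(1+\alpha)^2}.$$

*Step 2: proof of (ii).* For $0<q\le1/3$, Mehler's formula gives
$$\sum_iq^ih_i(X)^2\le\exp\Big(-\frac{1-q}{1+q}X^2\Big).$$
Thus, for $\alpha\ge1$, every real unit vector $\psi\in\operatorname{span}(h_0,\dots,h_j)$ satisfies
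$$\int_{|X|>\alpha-1}\psi^2\le\varepsilon:=Cq^{-j}\exp\Big(-\frac{1-q}{1+q}(\alpha-1)^2\Big).$$
Let $\chi=\min\{1,(\alpha-|X|)_+\}$. The quadratic form of $\mathcal L-2j-1$ at $\chi\psi$ equals
$$\int\chi^2\psi\,(\mathcal L-2j-1)\psi+\int\chi'^2\psi^2\le C(j+1)\varepsilon .$$
Here we used that $(\mathcal L-2j-1)\psi$ lies in the same span, has norm at most $2j$, and has nonpositive scalar product with $\psi$. If $\varepsilon\le1/2$, the min-max principle gives $\mu_{n,j}\le Cp(j+1)\varepsilon$.

Taking $q=1/3$ proves the first assertion, since $\frac12-\frac18\log3>\frac14$. Taking $q=1/p$ proves the upper bound in the second. The matching lower bound follows from (i).

*Step 3: proof of (iii).* Drop the indices and write $\phi''=V\phi$, where $V=p^2(x-\xi)^2-\lambda$. Let $\vartheta=\sqrt\lambda/p\le1$. At a maximum point $x_1$ of $|\phi|$ we have $V(x_1)\le0$, that is, $|x_1-\xi|\le\vartheta$. Moreover,
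$$\tfrac12\le\phi(x_1)^2\le2\|\phi\|_{L^2}\|\phi'\|_{L^2}\le2\sqrt\lambda.$$

Where $V>0$, the function $w=\exp\big(-\frac p2(|x-\xi|-\vartheta)_+^2\big)$ satisfies $w''\le Vw$. Elsewhere it equals $1$. The maximum principle gives $|\phi|\le|\phi(x_1)|\,w$, which proves the upper bound.

For the lower bound, let $\sigma=(p^2(x-\xi)^2+\lambda)^{1/2}$ and $\mathcal E=\phi'^2+\sigma^2\phi^2$. Since $\lambda\ge p$,
$$|\mathcal E'|\le2\big(\sigma+|\sigma'|/\sigma\big)\mathcal E\le\big(2p|x-\xi|+4\sqrt\lambda\big)\mathcal E.$$
Integrating from $x_1$ gives $\mathcal E(x)\ge\exp\big(-p(x-\xi)^2-C\sqrt\lambda\big)$. On the other hand, $|\phi''|\le Cp^2|\phi|$ and Sobolev's inequality give
$$\sup_I\mathcal E\le C_Ip^6\|\phi\|^2_{L^2(I)},$$
where $C_I$ depends only on a lower bound for $|I|$. These two estimates prove the lower bound. $\square$
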